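\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the Gehring--Hayman type theorems]{A short proof of the Gehring--Hayman type theorems on complex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang and Zhou showed that, on a bounded $m$-convex domain with Dini-smooth boundary or on a bounded strongly pseudoconvex domain, the Euclidean length of a Kobayashi geodesic is at most a constant times a power of the Euclidean distance between its ends. We prove this, with the exponents $1/m$ and $1/2$ respectively, by integrating one pointwise bound for the distance to the boundary. The same computation covers quasi-geodesics when the domain is Gromov hyperbolic.

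A second argument, based on convexity and the Schwarz lemma, gives every exponent below $1/m$ on $m$-convex domains with no smoothness assumption.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic geodesic segment in the upper half-plane is vertical or lies on a semicircle. Its Euclidean length $l_d$ is therefore at most $\pi/2$ times the distance between its ends. Gehring and Hayman found the general form of this observation.

\begin{thm}[\cite{GH}]
There is a constant $C$ such that, in any simply connected domain $\Omega\subsetneq\C$, the hyperbolic geodesic $[x,y]$ and any curve $\gamma\subset\Omega$ from $x$ to $y$ satisfy $l_d([x,y])\le C\,l_d(\gamma)$.
\end{thm}

For quasihyperbolic versions see \cite{GO,BHK}. Liu, Wang and Zhou \cite{LWZ} took up the question for the Kobayashi distance $K_\Omega$ in several variables. The purpose of this paper is to give a short proof of their main theorem, in the following sharper form. Definitions are collected in Section 2.

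\begin{thm}\label{main}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded $m$-convex domain with Dini-smooth boundary. There is $c_1>0$ such that every Kobayashi geodesic $[x,y]$ satisfies
$$l_d([x,y])\le c_1|x-y|^{1/m}.$$
If $(\Omega,K_\Omega)$ is also Gromov hyperbolic, then for each $\lambda\ge1$ there is $c_1'>0$ such that every Kobayashi $\lambda$-quasi-geodesic $\gamma$ from $x$ to $y$ satisfies
$$l_d(\gamma)\le c_1'|x-y|^{1/m}.$$
\end{thm}

Since $\Omega$ is bounded, $1/m$ may be replaced by any smaller positive exponent. This includes the whole range $0<c_2<1/(12m^2-8m)$ of \cite[Theorem 1.2]{LWZ}.

The proof in \cite{LWZ} cuts the curve into pieces according to the distance $\delta_\Omega$ to the boundary, derives a separation property, and then distinguishes two cases by the size of $|x-y|$. Nikolov and \"Okten \cite{NO} refined this scheme to get $|x-y|^{1/m}\log(1/|x-y|)$ for nearby points. The exponent $1/m$ is due to Liu, Pu and Wang \cite[Theorem 1.7]{LPW}. They first bound $K_\Omega(x,y)$ from below in terms of $l_d([x,y])$, following the subdivision method of Balogh and Bonk \cite{BB}. On Gromov hyperbolic convex domains, Guo and Wang \cite[Theorem 1.5]{GW} recently removed the smoothness assumption by means of uniform spaces. They also showed that the exponent for quasi-geodesics is exactly the one allowed by $m$-convexity.

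\medskip
Our proof needs no subdivision, separation property or case distinction. It rests on the following bound along a geodesic $\sigma:[0,T]\to\Omega$ from $x$ to $y$ (Lemma \ref{peak}):
\begin{equation}\label{idea}
\delta_\Omega(\sigma(s))\le\min\big\{\delta_\Omega(x)e^{2s},\ \delta_\Omega(y)e^{2(T-s)}\big\}=h\,e^{-2|s-s_0|},
\end{equation}
where $(1-e^{-T})h\lesssim|x-y|$. The Euclidean speed of $\sigma$ is $O(\delta_\Omega^{1/m})$, so one integration finishes the proof.

The closest earlier step is in \cite[Section 4.1]{NO}, where the geometric mean of the two terms in \eqref{idea} is used to bound $\max\delta_\Omega\circ\sigma$. Keeping their minimum gives the decay as well, and this replaces the subdivision. The analogous estimate for the distance to a base point, taken from both ends of a geodesic, is familiar from the uniformization of hyperbolic spaces \cite{BHK}. Sarkar \cite{S} has used it to bound the Euclidean speed of Kobayashi geodesics in his work on Gromov hyperbolic $\C$-convex domains.

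The same proof gives \cite[Theorem 1.6]{LWZ}, with the exponent of \cite{LPW} in place of $c_2<1/16$.

\begin{thm}\label{spc}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with $C^2$ boundary. For each $\lambda\ge1$ there is $c_1>0$ such that $l_d(\gamma)\le c_1|x-y|^{1/2}$ for every Kobayashi $\lambda$-quasi-geodesic $\gamma$ from $x$ to $y$.
\end{thm}

For geodesics and $C^{2,\alpha}$ boundary, Kosi\'nski, Nikolov and Thomas \cite{KNT} obtained the exponent $1$ by much deeper methods.

\medskip
Beyond basic properties of $K_\Omega$, the proof of Theorem \ref{main} quotes two results: the upper bound of Nikolov and Andreev for $K_\Omega$, and the stability of quasi-geodesics. Both are also used in \cite{LWZ,NO,LPW}. The first can be dispensed with, and the smoothness assumption with it, if one gives up the endpoint exponent.

\begin{thm}\label{rough}
Let $\Omega\subset\C^n$, $n\ge2$, be any bounded $m$-convex domain, and let $0<c_2<1/m$. Then both conclusions of Theorem \ref{main} hold with $c_2$ in place of $1/m$.
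\end{thm}

This too contains \cite[Theorem 1.2]{LWZ}. For domains that are neither Dini-smooth nor Gromov hyperbolic it appears to be new.

\medskip
Section 2 contains the preliminaries. Theorem \ref{main} is proved in Section 3, and Theorem \ref{spc} in Section 4. Section 5, which is independent of those two, proves Theorem \ref{rough}. In Section 6 we recover the bi-H\"older identification of the Euclidean and Gromov boundaries.

\section{Preliminaries}

\subsection{Notation}
Throughout, $\Omega\subset\C^n$ is a bounded domain. We write $\delta(z)=\delta_\Omega(z)$ for the Euclidean distance from $z\in\Omega$ to $\partial\Omega$. For $v\ne0$, $\delta(z;v)$ is the distance from $z$ to $\partial\Omega\cap(z+\C v)$. The unit disc is $\mathbb D$.

\subsection{$M$-convex domains}
Following Mercer \cite{M}, a bounded convex domain is \emph{$m$-convex}, $m\ge1$, if $\delta(z;v)\le C\delta(z)^{1/m}$ for some $C$ and all $z\in\Omega$, $v\neq0$. A $C^1$ boundary is \emph{Dini-smooth} if its unit normal has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$.

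\subsection{Kobayashi metrics}
The Kobayashi metric $k=k_\Omega$ is given for $v\ne0$ by
\begin{equation}\label{defk}
1/k(z;v)=\sup\{a>0:\ f(0)=z,\ f'(0)=av\text{ for some holomorphic }f:\mathbb D\to\Omega\}.
\end{equation}
The distance $K(z,w)=K_\Omega(z,w)$ is the infimum of $\int k(\sigma;\sigma')$ over piecewise $C^1$ curves $\sigma$ from $z$ to $w$ \cite{R}. Affine discs show that $k(z;v)\le|v|/\delta(z)$. Holomorphic maps do not increase $k$ or $K$, and the metric of the right half-plane at $\zeta$ is $|v|/(2\re\zeta)$.

The next lemma is standard (see \cite{G} and \cite[Proposition 2.4]{M}). We include the proof.

\begin{lemma}\label{convex}
Let $\Omega$ be convex. Every concave function $u:\Omega\to(0,\infty)$ satisfies
\begin{equation}\label{harnack}
u(z)\le u(w)\,e^{2K(z,w)}.
\end{equation}
In particular, with $B=1$,
\begin{equation}\label{E1}
\delta(z)\le B\,\delta(w)\,e^{2K(z,w)}\qquad(z,w\in\Omega).
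\end{equation}
If $\Omega$ is $m$-convex, there is $M>0$ such that
\begin{equation}\label{E2}
|v|\le M\,\delta(z)^{1/m}\,k(z;v)\qquad(z\in\Omega,\ v\in\C^n).
\end{equation}
\end{lemma}

\begin{proof}
Choose a complex affine function $L$ with $\re L\ge u$ on $\Omega$ and equality at $w$. It maps $\Omega$ into the right half-plane, so
$$2K(z,w)\ge\log\frac{\re L(z)}{\re L(w)}\ge\log\frac{u(z)}{u(w)}.$$
This applies to $u=\delta$, which is concave.

Next let $v\neq 0$, and take $\xi=z+\zeta v\in\partial\Omega$ with $|\xi-z|=\delta(z;v)$. Choose a complex affine $L$ with $L(\xi)=0$ and $\re L>0$ on $\Omega$. Then
$$k(z;v)\ge\frac{|dL(v)|}{2|L(z)|}=\frac1{2|\zeta|}=\frac{|v|}{2\delta(z;v)},$$
and $m$-convexity gives \eqref{E2}.
\end{proof}

\begin{lemma}[{\cite[Corollary 8]{NA}}]\label{NAlem}
If $\Omega$ is bounded with Dini-smooth boundary, there is $A>0$ such that
\begin{equation}\label{E3}
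K(z,w)\le\log\Big(1+\frac{A|z-w|}{\sqrt{\delta(z)\delta(w)}}\Big)\qquad(z,w\in\Omega).
\end{equation}
\end{lemma}

\subsection{Quasi-geodesics and Gromov hyperbolicity}
A curve $\gamma:[0,\tau]\to\Omega$ is a \emph{$\lambda$-quasi-geodesic} if
$$|s-t|/\lambda\le K(\gamma(s),\gamma(t))\le\lambda|s-t|\qquad(s,t\in[0,\tau]),$$
and a \emph{geodesic} if this holds with $\lambda=1$. When \eqref{E1} holds for some $B$, closed $K$-balls are compact. Any two points $x,y$ are then joined by a geodesic $[x,y]$, by the Hopf--Rinow theorem.

If \eqref{E2} holds, every $\lambda$-quasi-geodesic satisfies
\begin{equation}\label{length}
l_d(\gamma)\le\lambda M\int_0^\tau\delta(\gamma(t))^{1/m}\,dt.
\end{equation}
Indeed, a curve from $z$ to $w$ has Euclidean length at least $|z-w|$ within the ball of radius $|z-w|$ about $z$. So \eqref{E2} gives $|z-w|\le M(\delta(z)+|z-w|)^{1/m}K(z,w)$. Hence $\gamma$ is Lipschitz in the Euclidean sense, and $|\gamma'|\le\lambda M\delta(\gamma)^{1/m}$ almost everywhere.

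The \emph{Gromov product} is $(x|y)_o=\frac12\big(K(x,o)+K(y,o)-K(x,y)\big)$. The space $(\Omega,K)$ is \emph{Gromov hyperbolic} if $\min\{(x|z)_o,(z|y)_o\}-(x|y)_o$ is bounded above, uniformly in the four points.

\begin{thm}[{\cite[Theorem III.H.1.7]{BH}}]\label{morse}
Given a Gromov hyperbolic geodesic space and $\lambda\ge1$, there is $R$ such that any $\lambda$-quasi-geodesic and any geodesic with the same ends are at Hausdorff distance at most $R$.
\end{thm}

\section{$M$-convex domains}

In this section we use only that $\Omega$ satisfies \eqref{E1}, \eqref{E2} and \eqref{E3} with some constants $B$, $M$, $A$ and $m\geq 1$. By Lemmas \ref{convex} and \ref{NAlem}, the domains of Theorem \ref{main} do.

\begin{lemma}\label{peak}
Let $\sigma:[0,T]\to\Omega$ be a geodesic from $x$ to $y$, and put $h=e^T\sqrt{\delta(x)\delta(y)}$. Then $(1-e^{-T})h\le A|x-y|$, and there is $s_0\in[0,T]$ such that
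$$\delta(\sigma(s))\le Bh\,e^{-2|s-s_0|}\qquad(0\le s\le T).$$
\end{lemma}

\begin{proof}
The first inequality is \eqref{E3} rearranged, since $T=K(x,y)$. Define $s_0$ by $\delta(x)e^{2s_0}=h$, so that also $\delta(y)e^{2(T-s_0)}=h$. Applying \eqref{E1} from each end gives
$$\delta(\sigma(s))\le B\min\big\{\delta(x)e^{2s},\ \delta(y)e^{2(T-s)}\big\}=Bh\,e^{-2|s-s_0|}.$$
If $s_0\notin[0,T]$, replace it by the nearest point of $[0,T]$. This only decreases $|s-s_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$, $T$, $h$ and $s_0$ be as in Lemma \ref{peak}. Among intervals $I$ of length at most $T$, the integral of $e^{-2|s|/m}$ is largest for $I=[-T/2,T/2]$. As $m\ge1$,
\begin{equation}\label{int}
\int_Ie^{-2|s|/m}\,ds\le m(1-e^{-T/m})\le m(1-e^{-T})^{1/m}.
\end{equation}
By \eqref{length}, Lemma \ref{peak} and \eqref{int},
\begin{equation}\label{geo}
l_d(\sigma)\le mM\big(Bh(1-e^{-T})\big)^{1/m}\le mM\big(AB|x-y|\big)^{1/m}.
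\end{equation}
This is the first assertion.

Now let $(\Omega,K)$ be Gromov hyperbolic, let $\gamma:[0,\tau]\to\Omega$ be a $\lambda$-quasi-geodesic from $x$ to $y$, and take $R$ from Theorem \ref{morse}. Fix $t_0$ with $K(\gamma(t_0),\sigma(s_0))\le R$. Given $t$, choose $s$ with $K(\gamma(t),\sigma(s))\le R$. Then $|s-s_0|\ge|t-t_0|/\lambda-2R$, so \eqref{E1} and Lemma \ref{peak} give
$$\delta(\gamma(t))\le Be^{2R}\delta(\sigma(s))\le B^2e^{6R}h\,e^{-2|t-t_0|/\lambda}.$$
Insert this in \eqref{length} and use $(t-t_0)/\lambda$ as the variable. It ranges over an interval of length $\tau/\lambda\le T$, so \eqref{int} applies again and yields
\[
l_d(\gamma)\le\lambda^2mM\big(AB^2e^{6R}|x-y|\big)^{1/m}.\qedhere
\]
\end{proof}

\section{Strongly pseudoconvex domains}

We need the following consequences of the estimates of Balogh and Bonk.

\begin{lemma}[{\cite[Proposition 1.2, Corollary 1.3, Theorem 1.4]{BB}}]\label{BBlem}
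Let $\Omega\subset\C^n$, $n\geq2$, be a bounded strongly pseudoconvex domain with $C^2$ boundary. Then $(\Omega,K)$ is Gromov hyperbolic, and there are $c,C>0$ such that, for all $z,w\in\Omega$ and $v\in\C^n$,
$$K(z,w)\ge\frac12\Big|\log\frac{\delta(z)}{\delta(w)}\Big|-C,\qquad k(z;v)\ge\frac{c|v|}{\delta(z)^{1/2}}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{spc}]
Lemma \ref{BBlem} gives Gromov hyperbolicity, \eqref{E1} with $B=e^{2C}$, and \eqref{E2} with $m=2$. A $C^2$ boundary is Dini-smooth, so \eqref{E3} holds too. Section 3 therefore applies as it stands.
\end{proof}

\begin{rmk}
A quasi-geodesic for a distance bi-Lipschitz to $K$ is a Kobayashi quasi-geodesic. The statements for the Bergman, Carath\'eodory and K\"ahler--Einstein metrics in \cite[Corollary 1.8]{LWZ} thus follow as they do there.
\end{rmk}

\section{Convex domains without boundary regularity}

Here $\Omega$ is any bounded convex domain, and \eqref{E3} is not available. In its place we show that a geodesic lying too far from the boundary could be shortened by pulling each of its two parts halfway towards the corresponding end. We use the averaging of analytic discs, which is the classical way to prove that Kobayashi balls are convex.

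\begin{lemma}\label{mid}
If $x,z\in\Omega$ and $a=K(x,z)$, then
$$K\Big(x,\frac{x+z}2\Big)\le\frac12\log\frac{1+e^{2a}}2\le a-\frac{1-e^{-2a}}4.$$
\end{lemma}

\begin{proof}
Convex combinations of discs in \eqref{defk} show that $u=1/k(\,\cdot\,;v)$ is concave for each $v\ne0$. By concavity and \eqref{harnack},
$$2u\Big(\frac{x+w}2\Big)\ge u(w)+u(x)\ge\big(1+e^{-2K(x,w)}\big)u(w)\qquad(w\in\Omega).$$
Let $\sigma$ be a piecewise $C^1$ curve from $x$ to $z$, and let $\ell(t)$ be its Kobayashi length up to time $t$. Take $w=\sigma(t)$ and $v=\sigma'(t)$. Since $K(x,\sigma(t))\le\ell(t)$, we get almost everywhere
$$k\Big(\frac{x+\sigma}2;\frac{\sigma'}2\Big)\le\frac{\ell'}{1+e^{-2\ell}}=\frac12\big(\log(1+e^{2\ell})\big)'.$$
Integrating and taking the infimum over $\sigma$ gives the first inequality. The second is $\log r\le r-1$ with $r=(1+e^{-2a})/2$.
\end{proof}

\begin{lemma}\label{height}
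If $z$ lies on a geodesic $[x,y]$ and $T=K(x,y)$, then
$$(1-e^{-T})\,\delta(z)\le4|x-y|.$$
\end{lemma}

\begin{proof}
By symmetry we may assume that $a=K(x,z)\ge T/2$. Put $x'=(x+z)/2$ and $y'=(y+z)/2$. Lemma \ref{mid} gives
$$K(x,x')\le a-\tfrac14(1-e^{-T}),\qquad K(y,y')\le K(y,z)=T-a.$$
By concavity, $\delta\ge\delta(z)/2$ on the Euclidean segment from $x'$ to $y'$. That segment has length $|x-y|/2$, so $K(x',y')\le|x-y|/\delta(z)$. The sum of these three distances is at least $T$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Let $\gamma:[0,\tau]\to\Omega$ join $x$ to $y\ne x$, and put $T=K(x,y)$. Suppose that $\gamma$ is a geodesic (then $\lambda=1$ and $R=0$), or a $\lambda$-quasi-geodesic with $(\Omega,K)$ Gromov hyperbolic (then $R$ comes from Theorem \ref{morse}). By Lemma \ref{height} and \eqref{E1},
\begin{equation}\label{top}
\delta(\gamma(t))\le\frac{4e^{2R}|x-y|}{1-e^{-T}}.
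\end{equation}

We combine this with a crude decay estimate, obtained as in the visibility argument of Bharali and Zimmer \cite{BZ}. Let $\delta$ attain its maximum $\rho$ at $o$, and put $N=(\diam\Omega)/\rho$. Concavity gives $\delta((1-s)z+so)\ge\max\{\delta(z),s\rho\}$ for $0\le s\le1$. Integration along this segment yields $K(o,z)\le N\log(e\rho/\delta(z))$. If $t_0$ minimizes $K(o,\gamma(t))$, then $|t-t_0|/\lambda\le2K(o,\gamma(t))$, and therefore
$$\delta(\gamma(t))\le e\rho\,e^{-|t-t_0|/(2\lambda N)}.$$
Put $\eta=1/m-c_2>0$. Since $\tau\le\lambda T$,
$$\int_0^\tau\delta(\gamma(t))^\eta\,dt\le C\min\{1,\tau\}\le2\lambda C(1-e^{-T}),$$
where $C$ depends only on $\Omega$, $\lambda$ and $\eta$. In \eqref{length} write $\delta^{1/m}=\delta^{c_2}\delta^\eta$, and bound the first factor by \eqref{top}. This gives
\[
l_d(\gamma)\le2\lambda^2MC\big(4e^{2R}|x-y|\big)^{c_2}(1-e^{-T})^{1-c_2}.
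\]
The last factor is at most $1$, and the theorem follows.
\end{proof}

\begin{rmk}
Lemma \ref{height} also shows that, in a bounded convex domain, the two ends of a geodesic line $\sigma:\mathbb R\to\Omega$ never converge to the same point. To see this, take $x=\sigma(-t)$, $y=\sigma(t)$, $z=\sigma(0)$ and let $t\to\infty$. Nikolov \cite[Proposition 7]{N} recently proved this for $\C$-strictly convex domains, at points with a unique complex supporting hyperplane.
\end{rmk}

\section{Applications}

Suppose that $(\Omega,K)$ is Gromov hyperbolic, and fix $o\in\Omega$. The Gromov boundary $\partial_G\Omega$ consists of the sequences with $(x_i|x_j)_o\to\infty$, two of which are identified when $(x_i|y_i)_o\to\infty$. For $\xi,\xi'\in\partial_G\Omega$, the product $(\xi|\xi')_o$ is the infimum of $\liminf(x_i|y_i)_o$ over representatives. A \emph{visual metric} is a metric comparable to $e^{-\varepsilon(\xi|\xi')_o}$ for some $\varepsilon>0$.

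A Gromov hyperbolic bounded convex domain is $m$-convex for some $m$ \cite[Corollary 7.2]{Z}. The following statement therefore contains \cite[Theorem 1.11]{LWZ}.

\begin{cor}
Let $\Omega$ be as in Theorem \ref{main} and Gromov hyperbolic, or as in Theorem \ref{spc} with $m=2$. Then the identity of $\Omega$ induces a bi-H\"older homeomorphism from $(\partial\Omega,|\cdot|)$ onto $\partial_G\Omega$ with any visual metric.
\end{cor}

\begin{proof}
By \eqref{E1} and \eqref{E3}, $K(o,z)+\frac12\log\delta(z)$ is bounded. So $e^{-2(x|y)_o}$ is comparable to the number $h$ of Lemma \ref{peak}. The first inequality in \eqref{geo} bounds $h$ from below, and \eqref{E3} bounds it from above:
$$C^{-1}|x-y|^m\le e^{-2(x|y)_o}\le C\big(|x-y|+\sqrt{\delta(x)\delta(y)}\big).$$
Since also $(x|x)_o=K(o,x)$, a sequence defines a point of $\partial_G\Omega$ exactly when it converges to a point of $\partial\Omega$. Two such sequences are identified exactly when their limits agree. Passing to the limit gives $C^{-1}|\xi-\xi'|^m\le e^{-2(\xi|\xi')_o}\le C|\xi-\xi'|$ on $\partial\Omega$.
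\end{proof}

\end{document}
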